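# An $N^{-1/3}$ bound on the Lyapunov spectrum of the Hamiltonian Mean Field model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian Mean Field (HMF) model consists of $N$ rotators with an all-to-all cosine attraction, and it orders below the energy density $U_c=3/4$. Manos and Ruffo observed numerically that its Lyapunov Spectrum (LS) scales as $N^{-1/3}$, both above $U_c$ and at low energy. They left open the origin of the low-energy law and the behavior for $0.2<U<U_c$. We prove the law as an upper bound, for the deterministic dynamics in microcanonical equilibrium, at every energy $U\ne U_c$. With $r=k/N$, the mean of the $k$-th exponent is at most $CN^{-1/3}r^{-1/3}$ above $U_c$ and at most $CN^{-1/3}r^{-2/3}\log^c(e/r)$ below $U_c$. The Kolmogorov–Sinai entropy is therefore $O(N^{2/3})$, with no logarithmic loss. At $U_c$ it is $O(N^{2/3}\log^2N)$. The proof makes no randomness or ergodicity assumption on the mean field. It rests on a large sieve inequality, which says that a weak field can resonate strongly with only a few particles at a time.

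*Keywords:* Hamiltonian Mean Field model, Lyapunov spectra, Kolmogorov–Sinai entropy, large sieve

## 1. Introduction

The Hamiltonian Mean Field (HMF) model (Antoni and Ruffo, 1995) is the standard testing ground for the dynamics of long-range systems. Each of its $N$ particles is a pendulum driven by the magnetization. In equilibrium the magnetization becomes stationary as $N\to\infty$, so the motion of a single particle becomes integrable. We ask how fast the Lyapunov Spectrum (LS) and the Kolmogorov–Sinai (KS) entropy per particle decrease in this limit.

Let us recall what is known. Above the critical energy density $U_c=3/4$, Latora et al. (1998) found that the Maximal Lyapunov Exponent (MLE) decays as $N^{-1/3}$. This power also follows from geometric and stochastic approximations (Firpo, 1998; Anteneodo et al., 2003). A field-theoretic argument of Tănase-Nicola and Kurchan (2003) indicates that almost all the exponents tend to zero.

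Manos and Ruffo (2011) computed the full LS for $N\le500$ and found that it collapses when multiplied by $N^{1/3}$, both for $U>U_c$ and for $U<U_t\approx0.2$. They posed the explanation of the low-energy law as an open problem. Their data were inconclusive for $U_t<U<U_c$, and above $U_c$ their KS entropy density was better fitted by $N^{-1/4}$.

The closest later works are Takeuchi et al. (2011) and Ginelli et al. (2011). They argue that below $U_c$ the bulk of the LS vanishes while a subextensive band does not, and the former reports a bulk decay close to $N^{-1/2}$ at $U=0.7$. Ginelli et al. also simulate a single pendulum forced by the mean field. Its exponent scales as $N^{-1/3}$, except in a layer of width $N^{-1/2}$ around the separatrix. All these results are numerical or rest on uncontrolled approximations.

For an oscillator driven by white noise of amplitude $\varepsilon$, an exponent of order $\varepsilon^{2/3}$ has been established rigorously (Baxendale and Goukasian, 2002). That theory does not apply here, because the mean field is a deterministic function of the particles on which it acts.

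In this paper we prove the $N^{-1/3}$ law as an upper bound on the bulk of the LS and on the KS entropy density. The bound holds at all energies, with a logarithmic correction only at $U_c$. The difficulty is that a perturbation of size $N^{-1/2}$ can give a sheared flow a growth rate $N^{-1/4}$. To reach $N^{-1/3}$ one needs cancellations in time. We obtain them by averaging over the particles, whose frequencies are all different, for an arbitrary history of the field.

Section 2 collects the equilibrium estimates. Section 3 reduces sums of Lyapunov exponents to one-particle quantities. Section 4 states the main theorem and derives it from two propositions. These are proved in Section 5, where the sieve is introduced, and in Section 6, where it is applied to the pendulum. Section 7 lists what remains open.

## 2. The HMF model and its microcanonical equilibrium

The Hamiltonian and the magnetization are
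$$
H=\sum_{i=1}^N\frac{p_i^2}{2}+\frac1{2N}\sum_{i,j=1}^N[1-\cos(\theta_i-\theta_j)],
\qquad
M=me^{\mathrm i\phi}=\frac1N\sum_{j=1}^Ne^{\mathrm i\theta_j}.
$$
Each particle $z_i=(\theta_i,p_i)$ follows the time-dependent Hamiltonian $h(z,M(t))$, where
$$
h(z,M)=\frac{p^2}{2}-m\cos(\theta-\phi).
$$

Fix $U>0$. Brackets $\langle\cdot\rangle$ denote the invariant microcanonical average on the surface $H=NU$, $\sum_ip_i=0$. On this surface $\sum_ip_i^2=N\Theta$, with $\Theta=2U-1+m^2\le 2U$. The angles have density proportional to $W=\Theta_+^{(N-3)/2}$. Given the angles, the momenta are uniform on the sphere of radius $(N\Theta)^{1/2}$ in the hyperplane $\sum_ip_i=0$.

Throughout, $C$ denotes constants that depend at most on $U$, and $c$ denotes absolute exponents. Both may change from line to line. In the proofs $N$ is large.

A *shell* is a set $\Sigma=\{z:h_1\le h(z,M')\le h_2\}$, with arbitrary $h_1,h_2$ and $|M'|\le1$. Integrating first in $p$ shows that its area satisfies
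$$
|\Sigma|\le C(h_2-h_1)^{1/2}. \tag{1}
$$

**Lemma 1.**

(a) $\langle|\dot M|^2\rangle\le C/N$. If $U>U_c$, then also $\langle m^2\rangle\le C/N$.

(b) If $U<U_c$, there are $m_0,\Theta_0>0$ such that $m\ge m_0$ and $\Theta\ge\Theta_0$ with probability at least $1-Ce^{-N/C}$.

(c) With probability at least $1-CN^{-4}$, all shells satisfy
$$
\#\{i:z_i\in\Sigma\}\le C\,(N|\Sigma|+\log N). \tag{2}
$$

*Proof.* (a) We have $\dot M=(\mathrm i/N)\sum_jp_je^{\mathrm i\theta_j}$. Given the angles, the momenta are centered, and their covariance is $N\Theta/(N-1)$ times an orthogonal projection. Hence $\langle|\dot M|^2\rangle\le2U/(N-1)$.

For $U>U_c$, the ratio of $W$ to its value at $m=0$ lies between $1$ and $e^{\vartheta Nm^2}$, where $\vartheta=1/(4U-2)<1$. Let $\mathbb E_0$ denote the average over independent uniform angles, and let $G$ be a standard Gaussian vector in the plane. The Bessel function obeys $I_0(s)\le e^{s^2/4}$. So for $\vartheta<\vartheta'<1$,
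$$
\mathbb E_0\,e^{\vartheta'Nm^2}
=\mathbb E_G\,I_0\big(\sqrt{2\vartheta'/N}\,|G|\big)^N\le\frac1{1-\vartheta'}.
$$
Thus $\langle Nm^2\rangle\le\mathbb E_0[Nm^2e^{\vartheta Nm^2}]\le C$.

(b) By Cramér's theorem and Varadhan's lemma (Dembo and Zeitouni, 1998), $m$ lies, up to an exponentially small probability, in any given neighborhood of the maximizers of
$$
\Phi(m)=\tfrac12\log\Theta_+-\sup_s\{sm-\log I_0(s)\}.
$$
The maximizers form a compact set on which $\Theta>0$. This set does not contain $m=0$. Indeed $\Phi(0)=-\infty$ if $U\le1/2$, while for $1/2<U<3/4$
$$
\Phi(m)-\Phi(0)=\Big(\frac1{4U-2}-1\Big)m^2+O(m^4)
$$
is positive for small $m>0$.

(c) For $U\ge U_c$ put $\Theta_0=1/2$, so that $\Theta\ge\Theta_0$ always holds. Let $n=\lceil14\log N\rceil$. We claim that on the event $\Theta\ge\Theta_0$ the joint density of $z_1,\dots,z_n$ is at most $C^n$.

Changing $n$ angles changes $\Theta$ by at most $4n/N$. Starting from $\Theta\ge\Theta_0$, it therefore lowers $W$ by a factor at most $C^n$. This bounds the density of the angles. Given the angles, the density of $n$ orthonormal coordinates on the momentum sphere is at most
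$$
\frac{\Gamma(\frac{N-1}2)}{\Gamma(\frac{N-1-n}2)}(\pi N\Theta)^{-n/2}\le(2\pi\Theta_0)^{-n/2}.
$$
The linear forms $p_1,\dots,p_n$ have Gram determinant $1-n/N$ on the hyperplane. The claim follows.

On this event, the $n$-th factorial moment of the number of particles in a fixed shell is thus at most $(CN|\Sigma|)^n$. By Markov's inequality, the number exceeds $n+eCN|\Sigma|$ with probability at most $e^{-n}\le N^{-14}$.

It suffices to consider $h_1,h_2\in[-1,NU+1]$. Take a union bound over the $O(N^{10})$ shells whose parameters $(h_1,h_2,M')$ lie on a grid of mesh $N^{-2}$. By (1), every shell lies in a grid shell whose area is larger by at most $C/N$. ∎

We call a configuration *typical* if it satisfies (2) and, when $U<U_c$, also $m\ge m_0$.

## 3. The Lyapunov spectrum and the one-particle tangent dynamics

A deviation vector has components $v_i=(\delta\theta_i,\delta p_i)$, which obey
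$$
\delta\dot\theta_i=\delta p_i,\qquad
\delta\dot p_i=-m\cos(\theta_i-\phi)\,\delta\theta_i+\frac1N\sum_j\cos(\theta_i-\theta_j)\,\delta\theta_j. \tag{3}
$$
The matrix of this system has norm at most $2$. The exponents exist almost everywhere and come in opposite pairs, so $2\ge\lambda_1\ge\dots\ge\lambda_N\ge0$. They may depend on the orbit.

The sum $\lambda^{(k)}=\lambda_1+\dots+\lambda_k$ is the maximal growth rate of $k$-dimensional volumes (Benettin et al., 1980). We put $S_{KS}=\lambda^{(N)}$. By the formula of Pesin (1977), $\langle S_{KS}\rangle$ is the KS entropy of the microcanonical measure.

Let $D_i(t',t)$ be the $2\times2$ propagator of (3) from $t$ to $t'$ with the sum over $j$ omitted. It has determinant one, and it is evaluated along the true $N$-body orbit.

Choose a continuous field $Q(z,M)$ of positive quadratic forms on $\mathbb R^2$ with determinant one, and write $Q_{i,t}=Q(z_i(t),M(t))$. Let $V_k(T)$ be the logarithm of the largest factor by which (3) expands $k$-volumes during $[0,T]$, in the metric $\sum_iQ_{i,t}(v_i)$. This quantity is subadditive along orbits, so invariance of the measure gives
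$$
\langle\lambda^{(k)}\rangle\le\frac1T\langle V_k(T)\rangle\qquad\text{for every }T>0. \tag{4}
$$

For a time interval $\Delta=[t_0,t_1]$, let $\Gamma_i(\Delta)\ge0$ be the logarithm of the norm of $D_i(t_1,t_0)$ from $Q_{i,t_0}$ to $Q_{i,t_1}$. With $\mathbf e=(0,1)$ and $t\in\Delta$, put
$$
E_i(\Delta,t)=\sum_{j=0,1}Q_{i,t_j}\big(D_i(t_j,t)\,\mathbf e\big).
$$
The next lemma uses the trace formula for volumes, familiar from estimates of attractor dimension (Constantin and Foias, 1985).

**Lemma 2.** Along a given orbit, partition $[0,T]$ into finitely many intervals, separately for each particle. Let $\Delta_i(t)$ be the interval of particle $i$ that contains $t$. Then for $k\le N$,
$$
V_k(T)\le\int_0^T\Big[\max_{\#S=k}\sum_{i\in S}\frac{\Gamma_i(\Delta_i(t))}{|\Delta_i(t)|}
+\frac1N\sum_{i=1}^NE_i(\Delta_i(t),t)\Big]dt. \tag{5}
$$

*Proof.* Fix a particle and one of its intervals, and write $\Gamma=\Gamma_i(\Delta)$. On the two-dimensional space of solutions $v(t)$ of the uncoupled equation, choose coordinates $a_1,a_2$ such that
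$$
Q_{i,t_0}(v(t_0))=a_1^2+a_2^2,\qquad
Q_{i,t_1}(v(t_1))=e^{2\Gamma}a_1^2+e^{-2\Gamma}a_2^2.
$$
With $s=(t-t_0)/|\Delta|$, define
$$
\widehat Q_{i,t}(v(t))=e^{2\Gamma s}a_1^2+e^{-2\Gamma s}a_2^2.
$$
This form has determinant one and equals $Q_{i,t}$ at the endpoints. It also satisfies $\widehat Q_{i,t}(\mathbf e)\le E_i(\Delta,t)$. In its orthonormal coordinates $(e^{\Gamma s}a_1,e^{-\Gamma s}a_2)$, the uncoupled equation is diagonal with entries $\pm\Gamma/|\Delta|$.

In the metric $\sum_i\widehat Q_{i,t}$, the logarithmic derivative of a $k$-volume is the trace of the generator compressed to the corresponding $k$-plane. The diagonal part contributes at most the first term of (5).

The coupling in (3) is the sum of the two rank-one maps
$$
(v_j)_j\mapsto\Big(\frac{u(\theta_i)}N\,\mathbf e\sum_ju(\theta_j)\,\delta\theta_j\Big)_i,
\qquad u=\cos,\ \sin.
$$
For a form of determinant one, the dual norm of the functional $\delta\theta$ equals the norm of $\mathbf e$. Each map therefore has norm $N^{-1}\sum_iu(\theta_i)^2\widehat Q_{i,t}(\mathbf e)$. Having rank one, it contributes at most its norm to the trace. Adding the two contributions gives the second term. ∎

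## 4. Scaling with $N$ of the LS and the KS entropy

**Theorem.** Let $N\ge4$ and $1\le k\le N$. There are an absolute exponent $c$ and a constant $C=C(U)$ such that:

(i) if $U>U_c$, then $\langle\lambda_1+\dots+\lambda_k\rangle\le Ck^{2/3}$;

(ii) if $0<U<U_c$, then $\langle\lambda_1+\dots+\lambda_k\rangle\le C(Nk)^{1/3}\log^c(eN/k)$;

(iii) if $U=U_c$, then $\langle S_{KS}\rangle\le CN^{2/3}\log^2N$.

Taking $k=N$ gives
$$
\frac{\langle S_{KS}\rangle}{N}\le CN^{-1/3}\qquad\text{for every }U\ne U_c.
$$
Since $\lambda_k\le\lambda^{(k)}/k$, the rescaled LS lies below a curve that does not depend on $N$. With $r=k/N$,
$$
N^{1/3}\langle\lambda_k\rangle\le
\begin{cases}
C\,r^{-1/3},&U>U_c,\\
C\,r^{-2/3}\log^c(e/r),&U<U_c.
\end{cases} \tag{6}
$$
These are the variables in which Manos and Ruffo observed their data collapse. By Markov's inequality, each bound also holds for individual orbits, with $C/\epsilon$ in place of $C$, outside a fraction $\epsilon$ of the energy surface.

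To prove the theorem, let $T\in[1,N^{1/3}]$ be a power of two. *Dyadic intervals* are obtained from $[0,T]$ by repeated halving, down to length one. For such an interval $\Delta=[t_0,t_1]$ of length $\tau$, put
$$
x=\Big(\frac{\tau^3}{N}\Big)^{1/2}\le1,\qquad
\ell=\ell(\tau)=\log\frac ex,\qquad
X=x^2+\tau^2\int_\Delta|\dot M|^2dt.
$$
Lemma 1(a) and invariance give $\langle X\rangle\le Cx^2$. We call $\Delta$ *short* if $\tau^2\max_\Delta m\le1$. Unit intervals are always short.

The following two propositions are deterministic. Both assume that the configuration at time $t_0$ is typical.

**Proposition 1.** Take $Q=\delta\theta^2/T+T\,\delta p^2$. All but at most $CN\tau^2\int_\Delta m^2dt$ particles satisfy
$$
\Gamma_i(\Delta)\le C\log(eT/\tau),\qquad E_i(\Delta,t)\le CT\quad(t\in\Delta). \tag{7}
$$
If $\tau=1$, all particles do.

**Proposition 2.** Take
$$
Q(v)=\frac{|v|^2+T^2\,\delta h^2}{(1+T^2|\nabla_zh|^2)^{1/2}},\qquad \delta h=\nabla_zh\cdot v. \tag{8}
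$$
There is a set of particles, called *regular on $\Delta$*, with the following properties.

(a) If $\Delta$ is not short, at most $CNX^{1/3}$ particles are not regular. If $U<U_c$, at most $CNX^{1/2}\ell^c$ are not regular.

(b) Regular particles have $\Gamma_i(\Delta)\le C\ell$.

(c) $N^{-1}\sum_{i\ \mathrm{regular}}E_i(\Delta,t)\le C(N\tau)^{1/2}\ell^c$ for $t\in\Delta$.

(d) If $\Delta$ is short, all particles have $\Gamma_i(\Delta)\le C\log N$ and $E_i(\Delta,t)\le CT^2(1+|p_i(t)|)$.

*Proof of the theorem.* Both choices of $Q$ have eigenvalues between $N^{-c}$ and $N^c$. Hence $V_k(T)\le CN(T+\log N)$ on every orbit. The orbits that fail to be typical at some integer time in $[0,T]$ have probability $O(N^{-3})$, so they contribute $O(1/N)$ to (4). We restrict all averages below to the other orbits.

(i) For each particle, partition $[0,T]$ into the maximal dyadic intervals on which (7) holds. Let $n_\tau(t)$ be the number of particles with $|\Delta_i(t)|=\tau$. If $\tau<T$, these particles all violate (7) on the dyadic interval of length $2\tau$ that contains $t$. Proposition 1 and Lemma 1(a) give $\langle n_\tau(t)\rangle\le C\tau^3$. By (4) and (5),
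$$
\langle\lambda^{(k)}\rangle\le C\Big[\frac kT+\sum_{\tau<T}\tau^2\log\frac{eT}\tau+T\Big]\le C\Big[\frac kT+T^2\Big].
$$
Here and below, $\tau$ runs over powers of two. Take for $T$ the largest power of two not exceeding $k^{1/3}$.

(ii) Use instead the maximal dyadic intervals that are short or on which the particle is regular. We have $\ell(\tau)=\ell(T)+\frac32\log(T/\tau)$, $T^2\le(NT)^{1/2}$ and $\sum_i|p_i|\le CN$. So by Proposition 2(c,d), the second term in (5) is at most
$$
C\sum_{\tau\le T}(N\tau)^{1/2}\ell(\tau)^c+CT^2\le C(NT)^{1/2}\ell(T)^c. \tag{9}
$$
This estimate holds at every energy.

For $U<U_c$, a short interval has $\tau\le m_0^{-1/2}$, and then $\log N\le C\ell(\tau)$. Thus $\Gamma_i\le C\ell(\tau)$ on all intervals of the partitions. Proposition 2(a), applied to the parent interval, and Jensen's inequality give $\langle n_\tau(t)\rangle\le CNx\ell^c$ for $\tau<T$. Since $Nx/\tau=(N\tau)^{1/2}$, we obtain
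$$
\langle\lambda^{(k)}\rangle\le C\Big[\frac kT+(NT)^{1/2}\Big]\ell(T)^c.
$$
If $k\ge N^{1/2}$, take for $T$ the largest power of two not exceeding $k^{2/3}N^{-1/3}$. Both terms in the bracket are then $O((Nk)^{1/3})$, and $\ell(T)\le C\log(eN/k)$. If $k<N^{1/2}$, use $\lambda^{(k)}\le2k\le2(Nk)^{1/3}$.

(iii) Use the partitions of (ii), with $k=N$ and $T$ the largest power of two not exceeding $N^{1/3}$. Then (9) is $O(N^{2/3})$, and $\Gamma_i\le C\log N$ on all intervals. For $\tau<T$, Proposition 2(a) gives $\langle n_\tau(t)\rangle/\tau\le CNx^{2/3}/\tau=CN^{2/3}$. The same bound is trivial for $\tau=T$. There are $O(\log N)$ values of $\tau$, and (iii) follows. ∎

## 5. A sieve for regular orbits

We now show that an arbitrary weak forcing of a sheared flow leaves most orbits nearly integrable over a long time. As a first application we treat free rotation and prove Proposition 1.

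Consider, for $0\le t\le\tau$, $|J|<3$ and $\psi\in\mathbb R/2\pi\mathbb Z$, the system
$$
\dot J=F(t,J,\psi),\qquad \dot\psi=\omega(t,J)+G(t,J,\psi). \tag{10}
$$
The coefficients and their $(J,\psi)$-derivatives are continuous. We make two assumptions.

- $F$ has zero mean in $\psi$. The functions $F,G$ and their $(J,\psi)$-derivatives up to order $8$ are bounded by $a(t)$, where $\tau\int_0^\tau a^2dt\le1$.
- For some $\kappa>0$ and $A\ge1$, we have $|\partial_J\omega|\ge\kappa/A$ and $|\partial_J^j\omega|\le\kappa$ for $j=1,2,3$.

Since $\int a\,dt\le1$, orbits starting in $|J|\le1$ remain in $|J|\le2$. Put $\rho=1+\kappa\tau$. Cut $[-1,1]$ into $\lceil\rho\rceil$ equal *cells*, whose length lies between $1/\rho$ and $2/\rho$. For a deviation vector $(\xi,\eta)=(\delta\psi,\delta J)$ of (10), write $\mathcal N(t)=|\xi(t)|+\rho|\eta(t)|$.

**Lemma 3.** One can discard cells of total length at most
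$$
CA^2\kappa\,\tau^2\int_0^\tau a^2dt \tag{11}
$$
so that, along every orbit with $J(0)$ in a remaining cell, every deviation vector satisfies
$$
C^{-1}\mathcal N(0)\le\mathcal N(\tau)\le C\mathcal N(0), \tag{12}
$$
$$
\mathcal N(0)+\mathcal N(\tau)\le C\rho\,\big(|\xi(t)|+|\eta(t)|\big)\qquad(0\le t\le\tau). \tag{13}
$$
Here $C$ is absolute.

*Proof.* Let $F_n(t,J)$ be the Fourier coefficients of $F$, and define
$$
\Psi(t,J)=\int_0^t\omega\,dt',\qquad
B_n(t,J)=\int_0^tF_n\,e^{\mathrm in\Psi}dt',\qquad
B(t,J,\chi)=\sum_{n\ne0}B_ne^{\mathrm in\chi}.
$$
Then $\partial_tB(t,J,\chi)=F(t,J,\chi+\Psi)$. The function $b(t,J)=\sum_nn^2|B_n|$ bounds $|B|$, $|B_\chi|$ and $|B_{\chi\chi}|$. Moreover $b\le C$.

*Step 1: a mean square estimate.* Let $\alpha(t,J)$ and its first two $J$-derivatives be bounded by $\bar\alpha(t)$. We claim that for $n\neq0$ and $t\le\tau$,
$$
\int_{-1}^1\Big|\int_0^t\alpha\,e^{\mathrm in\Psi}dt'\Big|^2dJ\le\frac{CA^2}{\kappa}\int_0^\tau\bar\alpha^2dt'. \tag{14}
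$$
Insert a nonnegative smooth cutoff in $J$, equal to one on $[-1,1]$ and supported in $(-2,2)$, and expand the square. For two times $t',t''$ the phase is $n[\Psi(t',J)-\Psi(t'',J)]$. Put $\nu=|n|\kappa|t'-t''|$. Since $\partial_J\omega$ has constant sign, the first $J$-derivative of the phase has modulus at least $\nu/A$. The second and third have modulus at most $\nu$.

The trivial estimate and two integrations by parts bound the $J$-integral by
$$
C\bar\alpha(t')\bar\alpha(t'')\min(1,A^4/\nu^2).
$$
The last factor has integral at most $4A^2/\kappa$ in either time variable. Using $2\bar\alpha(t')\bar\alpha(t'')\le\bar\alpha(t')^2+\bar\alpha(t'')^2$ gives (14).

*Step 2: the discarded cells.* Both $B_n$ and $\rho^{-1}\partial_JB_n$ have the form treated in (14), with $\bar\alpha=Cn^{-4}a$. Indeed, the $J$-derivatives of $F_n$ up to order three are at most $|n|^{-5}a$, and those of $\Psi$ of orders one to three are at most $\rho$.

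As in Gallagher's (1967) proof of the large sieve, each cell $\mathcal I$ satisfies
$$
|\mathcal I|\sup_{\mathcal I}|B_n|^2\le2\int_{\mathcal I}|B_n|^2dJ+2|\mathcal I|^2\int_{\mathcal I}|\partial_JB_n|^2dJ.
$$
Sum over the cells, and then over $n$ by Minkowski's inequality. For every $t$ this gives
$$
\sum_{\mathcal I}|\mathcal I|\sup_{J\in\mathcal I}b(t,J)^2\le\frac{CA^2}\kappa\int_0^\tau a^2dt'.
$$

If $\kappa\tau\ge1$, discard the cells that contain a point $J$ with
$$
b(\tau,J)^2+\frac1\tau\int_0^\tau b(t,J)^2dt>\rho^{-2}. \tag{15}
$$
Since $\rho\le2\kappa\tau$, Chebyshev's inequality gives (11). If $\kappa\tau<1$, discard nothing. In both cases the left side of (15) is at most $C\rho^{-2}$ on the remaining cells.

*Step 3: the orbit.* Let $J_0=J(0)$ lie in a remaining cell. Put
$$
\beta(t)=b(t,J_0)+\rho^{-1},\qquad q(t)=a(t)+\kappa\beta(t).
$$
Then $\rho^{-1}\le\beta\le C$, $\beta(0)+\beta(\tau)\le C/\rho$ and $\int\beta^2dt\le C\tau/\rho^2$. Hence $\tau\int q^2dt\le C$, and the Cauchy–Schwarz inequality gives
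$$
\int_0^\tau(q+\rho q\beta)\,dt\le C. \tag{16}
$$

Set $y=J-J_0$, $\chi=\psi-\Psi(t,J_0)$ and $u=y-B(t,J_0,\chi)$. We have $|\dot\chi|\le\kappa|y|+a$ and
$$
\dot u=F(t,J,\psi)-F(t,J_0,\psi)-B_\chi\dot\chi.
$$
Therefore
$$
|\dot u|\le q|y|+a\beta\le q|u|+2q\beta.
$$
Since $u(0)=0$, Gronwall's inequality and (16) give $|u|\le C/\rho$. Consequently $|y|\le C\beta$ and $|\dot\chi|\le Cq$.

*Step 4: the deviation vector.* Put $\zeta=\eta-B_\chi(t,J_0,\chi)\,\xi$ and $\widehat{\mathcal N}=|\xi|+\rho|\zeta|$. The linearized equations read
$$
\dot\xi=(\omega_J+G_J)\eta+G_\psi\xi,
$$
$$
\dot\zeta=[F_\psi(t,J,\psi)-F_\psi(t,J_0,\psi)]\,\xi+F_J\eta-B_{\chi\chi}\dot\chi\,\xi-B_\chi\dot\xi.
$$
Use $|\eta|\le|\zeta|+\beta|\xi|\le\beta\widehat{\mathcal N}$ and Step 3. They give $|\dot\xi|\le Cq\widehat{\mathcal N}$ and $|\dot\zeta|\le Cq\beta\widehat{\mathcal N}$. By (16), the values of $\widehat{\mathcal N}$ at any two times agree up to a factor $C$.

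At $t=0$ and $t=\tau$ we have $\rho\beta\le C$, so $\widehat{\mathcal N}$ and $\mathcal N$ are comparable there. At any time, $\widehat{\mathcal N}\le C\rho(|\xi|+|\eta|)$. This proves (12) and (13). ∎

The lemma holds for every forcing, and (2) holds for all shells at once. We may therefore combine them even though $M(t)$ is produced by the particles themselves.

*Proof of Proposition 1.* Take $\psi=\theta$ and $J=p/N\in[-1,1]$. The motion on $\Delta$ has the form (10), with
$$
\omega=NJ,\quad G=0,\quad a=m/N,\quad\kappa=N,\quad A=1.
$$
In the variable $p$, the discarded cells have total length at most $C\tau^2\int_\Delta m^2dt$, and each has length at least $1/(2\tau)$. A cell together with its reflection in $p=0$ defines a shell with $M'=0$. So (2) bounds the number of discarded particles as claimed.

For the other particles, $\mathcal N$ is comparable to $|\delta\theta|+\tau|\delta p|$. Hence (12) gives the first bound in (7). By (13), the vector $D_i(t_j,t)\mathbf e$ has $|\delta\theta|\le C\tau$ and $|\delta p|\le C$, which gives the second. For $\tau=1$ all propagators are bounded, so (7) holds for every particle. ∎

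## 6. Application of the sieve to the clustered phase and the critical point

For $U\le U_c$ the field $M$ is too large to be treated as a perturbation, but $\dot M$ is still of order $N^{-1/2}$. We therefore use the action-angle variables $(I,\psi)$ of the instantaneous pendulum $h(\cdot,M)$. Its frequency is $\omega=\partial_Ih$.

There is one region of libration, $|h|<m$, and there are two of rotation, $h>m$. The symmetry $(\theta,p,M)\mapsto(-\theta,-p,\bar M)$ exchanges the two rotations, so we describe only the one with $p>0$.

In libration we put $\psi=0$ on the half-line $\theta=\phi$, $p>0$. In rotation we require $\psi-\theta$ to have zero mean over $\theta$ along each orbit. This choice is analytic in the components of $M$, also at $M=0$, and it gives $\psi=\phi$ on the same half-line.

The equations of motion become
$$
\dot I=f\cdot\dot M,\qquad\dot\psi=\omega(I,M)+g\cdot\dot M, \tag{17}
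$$
where $f=\partial_MI$ and $g=\partial_M\psi$ are gradients at fixed $z$. Define
$$
\Omega=(h+2m)^{1/2},\qquad
d_*=\frac{|h-m|}{\Omega^2},\qquad
d=\min\Big(d_*,\frac{h+m}{\Omega^2}\Big)\le1.
$$
Thus $\Omega$ is a frequency scale, and $p^2/2+m\le\Omega^2\le p^2/2+3m$. The number $d_*$ measures the distance to the separatrix. The number $d$ measures the distance to the separatrix or to the bottom of the well, whichever is closer.

Let $L=\log(e/d)$. We call a function $u$ *moderate* if $|\partial_\psi^i\partial_I^ju|\le CL^cd^{-j}$ for all $i,j\ge0$, with $C,c$ depending only on $i,j$. Only finitely many derivatives will be used. The next lemma rests on classical expansions, which Faou et al. (2021) used to study Landau damping in this model.

**Lemma 4.** On the set $1/2\le\Omega\le4$, $d>0$, with $M\in\mathbb C$ arbitrary, the following hold.

(a) $\partial_\psi\theta$, $\partial_\psi p$ and $f$ are moderate, and $f$ has zero mean in $\psi$. The functions $\partial_I\theta$, $\partial_Ip$ and $g$ obey the same bounds with an extra factor $1/d$.

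(b) $1/(CL)\le\omega\le C$, $\ |\partial_I\omega|\ge1/(CL^3d_*)$, and $|\partial_I^j\omega|\le CL^cd_*^{-j}$ for $j=1,2,3$.

(c) At fixed $I$, $|\partial_Mh|\le1$.

*Proof.* Differentiate $2\pi I=\oint p\,d\theta$. With $\mathbf n=(\cos\theta,\sin\theta)$ and an overbar for the mean in $\psi$, one finds
$$
f=\frac{\overline{\mathbf n}-\mathbf n}{\omega},\qquad \partial_Mh\big|_I=-\overline{\mathbf n}. \tag{18}
$$
This gives (c) and the zero mean of $f$.

Let $K(\mu)$ be the complete elliptic integral of the first kind with parameter $\mu$. The Fourier series of the Jacobi functions (DLMF, §§22.11, 22.16) give the following formulas. In libration,
$$
\mu=\frac{h+m}{2m},\quad\omega=\frac{\pi\sqrt m}{2K(\mu)},\quad\sigma=\frac{\pi K(1-\mu)}{2K(\mu)},\quad
\theta=\phi+4\sum_{n\ge1\text{ odd}}\frac{\sin n\psi}{n\cosh n\sigma}.
$$
In rotation,
$$
\mu=\frac{2m}{h+m},\quad\omega=\frac{\pi\sqrt{m/\mu}}{K(\mu)},\quad\sigma=\frac{\pi K(1-\mu)}{K(\mu)},\quad
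\theta=\psi+2\sum_{n\ge1}\frac{\sin n(\psi-\phi)}{n\cosh n\sigma}.
$$
Since $dK/d\mu>0$, the derivative $\partial_h\omega$ never vanishes. On the compact set where $d$ is at least a small constant, all claims now follow from analyticity.

For smaller $d$, the modulus $m$ is bounded above and below, and $\min(\mu,1-\mu)$ is comparable to $d$. The function $K\ge\pi/2$ is analytic on $[0,1)$. Moreover $K(1-\mu)-\pi^{-1}K(\mu)\log(1/\mu)$ is analytic at $\mu=0$ (DLMF, §19.12). As $\partial_I=\omega\partial_h$, it follows that $\omega$, $1/\omega$ and $\sigma$ are moderate, and that $\sigma\ge1/(CL)$.

Near the separatrix, $\omega$ is comparable to $1/L$ and $|\partial_h\omega|$ to $1/(dL^2)$. At the bottom of the well, $\omega$ is analytic with nonzero derivative. This proves (b).

Now differentiate the series term by term, using $\sum_{n\ge1}n^je^{-n\sigma}\le C_jL^{j+1}$. This shows that $\mathbf n$, $\partial_\psi\theta$ and $p=\omega\partial_\psi\theta$ are moderate, and it gives the bounds on $\partial_I\theta$ and $\partial_Ip$. By (18), $f$ is moderate.

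It remains to bound $g$. The map $z\mapsto(\psi,I)$ preserves area for every $M$. Hence $\partial_\psi g=-\partial_If$, and $\partial_\theta\psi=\partial_Ip$. On the half-line $\theta=\phi$, $p>0$, differentiating the normalization of $\psi$ gives $\partial_m\psi=0$. It also gives $\partial_\phi\psi=-\partial_Ip$ in libration and $\partial_\phi\psi=1-\partial_Ip$ in rotation. Integrating $\partial_\psi g=-\partial_If$ from this half-line gives the bounds on $g$. ∎

*Proof of Proposition 2.*

*Step 1: classes.* Sort the particles by their state at time $t_0$. For integer powers of two $s$ and $\bar d$, the class $(s,\bar d)$ is the set
$$
s\le\Omega<2s,\qquad\bar d\le d<2\bar d.
$$
From now on $L=\log(e/\bar d)$.

The rescaling $(p,M,t)\mapsto(p/s,\,M/s^2,\,st)$ preserves the one-particle equations and $d$, and brings $\Omega$ into $[1,2)$. A tilde will denote rescaled quantities. The rescaled energies of a class form at most $C$ intervals, of total length at most $C\bar d$. Also $\partial_{\tilde h}\tilde I\le CL$. So a class is a union of at most $C$ shells, with total area at most $Cs\bar dL$ in the original variables.

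Put $Y=X/(s^3\bar d^{\,2})$. Call a nonempty class *admissible* if
$$
\frac1{4\tau}\le s\le x^{-1/2},\qquad C_1L^{c_1}Y\le1, \tag{19}
$$
where the large absolute constants $C_1,c_1$ are fixed in Step 2.

An admissible class has $s^3\bar d^{\,2}\ge x^2$. Moreover $\Omega\ge4$ forces $d\ge13/16$, because $m\le1$. Hence admissible classes satisfy
$$
x^{2/3}\le s\le x^{-1/2},\qquad\bar d\ge x/3,\qquad L\le C\ell. \tag{20}
$$

*Step 2: the sieve.* Take an admissible class and let $w=\bar d/C_0$, with $C_0$ a large absolute constant. In each region, cover the rescaled actions of the class by at most $CL$ intervals $|\tilde I-I_c|\le w$ with centers in the class. Consider the box
$$
|\tilde I-I_c|<3w,\qquad|\tilde M-\tilde M(t_0)|\le w.
$$
By Lemma 4(b,c), $\tilde h$ and $\tilde m$ vary by at most $Cw$ on it. For $C_0$ large, the box therefore stays in one region, with $1/2\le\tilde\Omega\le4$ and with $d,d_*$ within a factor two of their central values.

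The rescaled duration is $\tilde\tau=s\tau\ge1/4$, and
$$
\tilde\tau^2\int\Big|\frac{d\tilde M}{d\tilde t}\Big|^2d\tilde t\le\frac X{s^3}=\bar d^{\,2}Y.
$$
Thus $\tilde M$ moves by at most $2\bar d\,Y^{1/2}$, which is less than $w$ for $C_1$ large.

In the variable $J=(\tilde I-I_c)/w$, the system (17) takes the form (10). By Lemma 4 we may choose
$$
a=\frac{CL^c}{\bar d}\Big|\frac{d\tilde M}{d\tilde t}\Big|,\qquad
\kappa=\frac{CL^c\,\bar d}{d_*},\qquad A=CL^c,
$$
with $d_*$ evaluated at the center. Then $\tilde\tau^2\int a^2d\tilde t\le CL^cY$. So the hypothesis $\tilde\tau\int a^2d\tilde t\le1$ of Lemma 3 holds once $C_1,c_1$ are large. Since $\bar d\le d_*\le2$, we also have
$$
\bar d\,s\tau/C\le\rho\le CL^cs\tau. \tag{21}
$$

We declare a particle *regular* if its class is admissible and it starts in a cell that Lemma 3 retains.

By (11), the discarded cells of an admissible class have total area at most $Cs\bar dL^cY$ in the original variables. By (20) and (21), each cell has area at least $2\pi sw/\rho\ge N^{-1/2}/(C\log^cN)$. Each is a shell or half of one, so the term $\log N$ in (2) can be absorbed. Hence
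$$
\text{an admissible class has at most }CNs\bar dL^cY\text{ non-regular particles}. \tag{22}
$$
For the same reason it has at most $CNs\bar dL$ particles in all.

*Step 3: proof of (a).* Note that $N^{-1/2}\le x\le\min(X^{1/2},X^{1/3})$. We first remove three groups of particles.

- Those with $s>x^{-1/2}$ number at most $CNx$, because $\sum_i\Omega_i^2\le CN$.
- Those with $d<2/N$ lie in two shells of energy width $C/N$. By (1) and (2) they number at most $CN^{1/2}\le CNx$.
- Those with $\Omega<1/(2\tau)$ have $|p|\le1/\tau$, so they number at most $CN/\tau$.

Suppose the third group is not empty. Then $m(t_0)<1/(4\tau^2)$. If $\Delta$ is not short, this forces $\int_\Delta|\dot M|dt\ge3/(4\tau^2)$. Hence $X\ge9/(16\tau^3)$ and $N/\tau\le CNX^{1/3}$. If $U<U_c$, the inequality $m(t_0)<1/(4\tau^2)$ gives $\tau\le C$. For a non-short interval we then have $X\ge1/C$, so $N/\tau\le CNX^{1/2}$ as well.

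There remains the case where $U<U_c$ and $\Delta$ is short. Here $\tau\le m_0^{-1/2}$, and we declare *all* particles regular instead. Parts (b) and (c) for this case are checked in Step 6.

The remaining particles belong to $O(\log^2N)$ classes that satisfy the first condition in (19). Each such class has at most
$$
CNs\bar dL^c\min(1,Y)+C\log N
$$
non-regular particles. For an admissible class this is (22). Otherwise $Y>1/(C_1L^{c_1})$, and we count the whole class by (2). The terms $C\log N$ add up to at most $CNx$.

Using $\min(1,Y)\le Y^{2/5}$, as well as $\min(1,Y)\le1$, we get
$$
\sum_{s,\bar d}s\bar dL^c\min(1,Y)\le C\sum_s\min\big(s,\;X^{2/5}s^{-1/5}\big)\le CX^{1/3}.
$$
This proves the first claim.

For the second, put $u=(X/s^3)^{1/2}\ge x^{7/4}$. Then
$$
\sum_{\bar d}L^c\min(\bar d,\,u^2/\bar d)\le Cu\,\ell^c.
$$
So each $s$ contributes at most $CNX^{1/2}s^{-1/2}\ell^c$. For $U<U_c$ only values $s\ge m_0^{1/2}/2$ occur, and the sum is at most $CNX^{1/2}\ell^c$.

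*Step 4: proof of (b).* The Jacobian of the action-angle map has determinant one. Lemma 4 therefore gives, along the orbit of a regular particle,
$$
|\delta\theta|+|\delta\tilde p|\le CL^c(|\xi|+|\eta|),\qquad
|\xi|+|\eta|\le\frac{CL^c}{\bar d}(|\delta\theta|+|\delta\tilde p|),\qquad
\delta h=s^2\tilde\omega\,w\,\eta. \tag{23}
$$
We also have $1\le T/\tau\le x^{-2/3}$. Together with (20), (21) and (23), this shows that the norms $\mathcal N$ and $(|v|^2+T^2\delta h^2)^{1/2}$ agree up to a factor $Cx^{-c}$.

By (12), $D_i(t_1,t_0)$ and its inverse are then bounded by $Cx^{-c}$ in the second norm. The product of these two operator norms is unchanged when the forms at the endpoints are multiplied by scalars. For the forms (8), which have determinant one, this product equals $e^{2\Gamma_i}$. Hence $\Gamma_i\le C\ell$.

*Step 5: proof of (c).* From $|\delta h|\le|\nabla_zh||v|$ we get
$$
Q(v)\le|v|^2+T|v||\delta h|. \tag{24}
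$$
By (23), the vector $\mathbf e$ at time $t$ has $|\xi|+|\eta|\le CL^c/(s\bar d)$. By (13) and (21), its image $v=D_i(t_j,t)\mathbf e$ has $|\xi|\le CL^c\tau/\bar d$ and $|\eta|\le CL^c/(s\bar d)$. Using (23) again, and $1/s\le4\tau$, we find $|v|\le CL^c(1+s)\tau/\bar d$ and $|\delta h|\le CL^cs$. Therefore
$$
E_i(\Delta,t)\le CL^c(1+s)^2\Big(\frac{\tau^2}{\bar d^{\,2}}+\frac{T\tau}{\bar d}\Big).
$$

Observe that $T\tau\le\tau^2/x=(N\tau)^{1/2}$. The classes with $s\ge4$ have $\bar d\ge1/2$. They contribute at most $CT\tau\sum_i\Omega_i^2\le CN(N\tau)^{1/2}$ to $\sum_iE_i$.

For $s\le2$, (20) gives $E_i\le C\ell^c(N\tau)^{1/2}/\bar d$. The class contains at most $CNs\bar dL$ particles. Summing over $s\le2$ and over the $O(\ell)$ admissible values of $\bar d$ proves (c).

*Step 6: short intervals.* If $\Delta$ is short, the norm $|\delta\theta|+\tau|\delta p|$ of an uncoupled deviation vector changes at a relative rate at most $1/\tau$. All propagators within $\Delta$ are thus bounded by $e$ in this norm. It follows that $\Gamma_i\le C\log N$.

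The vector $v=D_i(t_j,t)\mathbf e$ has $|\delta\theta|\le e\tau$ and $|\delta p|\le e$. Since $\tau\max_\Delta m\le1$, we have $|p_i(t_j)-p_i(t)|\le1$ and $|\delta h|\le C(1+|p_i(t)|)$. Then (24) gives
$$
E_i(\Delta,t)\le CT\tau\,(1+|p_i(t)|). \tag{25}
$$
This proves (d).

Finally, let $U<U_c$ and let $\Delta$ be short. Then $\log N\le C\ell$, which gives (b) for all particles. Part (c) follows from (25), because $\sum_i|p_i|\le CN$ and $T\tau\le(N\tau)^{1/2}$. ∎

## 7. Conclusions

We have proved that the bulk of the LS and the KS entropy density of the HMF model decrease at least as fast as $N^{-1/3}$ at every noncritical energy. At $U_c$ the same holds up to a factor $\log^2N$. The exponent has one origin in both phases. The mean square of $\dot M$ is of order $1/N$, and the sieve shows that most particles behave as in an integrable system for as long as $\tau^3/N$ is small.

This bears on three points raised by Manos and Ruffo (2011):

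- The low-energy law holds as an upper bound without any random matrix hypothesis.
- The bound extends through the range $U_t<U<U_c$, where their data were inconclusive.
- The $N^{-1/4}$ fit of the KS entropy density above $U_c$ cannot persist as $N\to\infty$.

Below $U_c$, the estimate (6) also shows that $\langle\lambda_k\rangle$ vanishes as a power of $N$ whenever $k\ge N^{1/2+\epsilon}$. This threshold matches the number of particles in the separatrix layer seen by Ginelli et al. (2011).

Two questions are not settled here. First, for the MLE itself our estimates give only a constant. Second, we have no lower bound. The data of Manos and Ruffo and the white-noise theory suggest that the power $1/3$ is sharp, but the faster bulk decay reported by Takeuchi et al. (2011) is not excluded. Excluding it would require a quantitative proof that the deterministic model has positive entropy.

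## References

Anteneodo, C., Maia, R.N.P., Vallejos, R.O., 2003. Phys. Rev. E 68, 036120; arXiv:cond-mat/0306142.

Antoni, M., Ruffo, S., 1995. Phys. Rev. E 52, 2361.

Baxendale, P.H., Goukasian, L., 2002. Ann. Probab. 30, 101.

Benettin, G., Galgani, L., Giorgilli, A., Strelcyn, J.-M., 1980. Meccanica 15, 9.

Constantin, P., Foias, C., 1985. Comm. Pure Appl. Math. 38, 1.

Dembo, A., Zeitouni, O., 1998. *Large Deviations Techniques and Applications*, 2nd ed. Springer.

DLMF. *NIST Digital Library of Mathematical Functions*, Chapters 19 and 22.

Faou, E., Horsin, R., Rousset, F., 2021. On linear damping around inhomogeneous stationary states of the Vlasov-HMF model. arXiv:2105.02484.

Firpo, M.-C., 1998. Phys. Rev. E 57, 6599.

Gallagher, P.X., 1967. Mathematika 14, 14.

Ginelli, F., Takeuchi, K.A., Chaté, H., Politi, A., Torcini, A., 2011. Phys. Rev. E 84, 066211; arXiv:1109.6452.

Latora, V., Rapisarda, A., Ruffo, S., 1998. Phys. Rev. Lett. 80, 692.

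Manos, T., Ruffo, S., 2011. Transport Theory Statist. Phys. 40, 360; arXiv:1006.5341.

Pesin, Ya.B., 1977. Russian Math. Surveys 32 (4), 55.

Takeuchi, K.A., Chaté, H., Ginelli, F., Politi, A., Torcini, A., 2011. Phys. Rev. Lett. 107, 124101; arXiv:1103.4536.

Tănase-Nicola, S., Kurchan, J., 2003. J. Phys. A 36, 10299.
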